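# Higher dimensional gravity invariant under the Poincaré group without Poincaré coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanczos-Lovelock gravity, in any dimension $d\ge 4$ and with arbitrary coefficients, is shown to have an action which is invariant off shell under the local Poincaré group and contains no field other than the Poincaré connection. The same holds for the de Sitter and anti-de Sitter groups. The Lagrangian contains second derivatives and is defined for generic curvature. Its solutions with vanishing invariant torsion are exactly the generic Lanczos-Lovelock metrics, and on any solution this torsion vanishes everywhere once it vanishes to first order at one point. It is further proved that second derivatives can be avoided if and only if the coefficients are those of Troncoso and Zanelli, and that the Lagrangian can be smooth at the flat connection only in the Chern-Simons case.

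## I. Introduction

Generally covariant metric theories with second order field equations are described by the Lanczos-Lovelock (LL) Lagrangian [1]. Up to a topological term it reads

$$
L_{LL}=\sum_{p=0}^{k}\alpha_p\,\varepsilon_{a_1\cdots a_d}R^{a_1a_2}\cdots R^{a_{2p-1}a_{2p}}e^{a_{2p+1}}\cdots e^{a_d},\qquad k=\Big[\frac{d-1}{2}\Big],
\tag{1}
$$

with $R^{ab}=d\omega^{ab}+\omega^a{}_c\,\omega^{cb}$. The pair $A=(e,\omega)$ is a connection for the Poincaré or the (anti-)de Sitter group, but in general (1) is invariant only under the Lorentz subgroup.

In ref. [2] a consistency argument was used to select two sets of coefficients: Chern-Simons in odd dimensions and Born-Infeld in even dimensions. The first set makes the action invariant under local translations [3]. An analysis of the Noether identities of (1) finds this symmetry for no other set [4].

In ref. [5] Salgado, Cataldo and del Campo obtained a Poincaré invariant action in every dimension, and recovered the coefficients of ref. [2]. Following Stelle-West and Grignani-Nardelli [6], they replaced $e^a$ by $V^a=e^a+D\xi^a$, where the "Poincaré coordinates" $\xi^a$ are additional fields. The anti-de Sitter version was given in ref. [7]. In these constructions each new gauge parameter comes with a new field, and the gauge $\xi^a=0$ gives back (1).

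In four dimensions West's action [8] is a non-polynomial, (A)dS invariant functional of the connection alone. It is obtained by integrating out the extra field, which in that case enters without derivatives. This step is not available for Einstein gravity in $d\geq5$ or for a general LL theory. There are also pure spin-connection actions [9], but these contain no gauge field for the translations.

The aim of the present work is to remove the additional fields for all $d\geq 4$, all coefficients and all three groups, and to determine what their removal costs. We consider invariant Lagrangians for $A$ alone, polynomial or not, which reduce to (1) at zero torsion. We construct one with second derivatives for every LL theory, and we prove the following classification.

| Coefficients, relative to the chosen group | First derivatives suffice | Can be smooth at the flat connection |
|---|---|---|
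| Chern-Simons ($d$ odd) | yes | yes |
| Born-Infeld ($d$ even) | yes | no |
| All others, including Einstein gravity for $d\ge5$ | no | no |

Two known ideas enter the construction. One is to fix a gauge algebraically with a composite field, as in 't Hooft's abelian projection and in the dressing field method [10]. The other is to eliminate Goldstone fields by a covariant constraint [11]. A constraint inserted in an action changes the variational problem, so the field equations have to be derived anew.

## II. Lanczos-Lovelock gravity and gauge invariance

This section recalls the LL field equations and fixes the meaning of an invariant action for the connection alone.

Throughout, $d\ge4$, spacetime is connected, and $\alpha_p\neq0$ for some $p\geq1$. The sign $\simeq$ denotes equality up to a total derivative. Indices contracted with $\varepsilon$ are often omitted. The torsion-free connection of $e$ is written $\mathring\omega(e)$.

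### A. The Chern-Simons and Born-Infeld coefficients

With $T^a=De^a$, the variation of (1) is

$$
\delta L_{LL}\simeq\delta e^a\,\mathcal E_a+\delta\omega^{ab}\,C_{abc}T^c,
\tag{2}
$$

$$
\mathcal E_a=\sum_p(d-2p)\alpha_p\,\varepsilon_aR^pe^{d-2p-1},\qquad
C_{abc}=\sum_pp(d-2p)\alpha_p\,\varepsilon_{abc}R^{p-1}e^{d-2p-1}.
$$

Let $G$ be the Poincaré, anti-de Sitter or de Sitter group, labelled by $\sigma=0$, $1/l^2$ or $-1/l^2$. The curvature of $A$ is $F=(\bar R,T)$, where $\bar R^{ab}=R^{ab}+\sigma e^ae^b$. Local translations act by

$$
\delta e^a=D\rho^a,\qquad \delta\omega^{ab}=\sigma(e^a\rho^b-e^b\rho^a),
\tag{3}
$$

$$
\delta T^a=\bar R^{ab}\rho_b,\qquad \delta\bar R^{ab}=\sigma(T^a\rho^b-T^b\rho^a).
\tag{4}
$$

Define $\beta_p$ by $\sum_p(d-2p)\alpha_pz^p=\sum_p\beta_p(z+\sigma)^p$, so that

$$
\mathcal E_a=\sum_{p=0}^k\beta_p\,\varepsilon_a\bar R^pe^{d-2p-1}.
\tag{5}
$$

The condition $\beta_0=\dots=\beta_{k-1}=0$ is equivalent to

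$$
\alpha_p=\frac{\beta_k}{d-2p}\binom kp\sigma^{k-p}.
\tag{6}
$$

These are the coefficients of ref. [2]. We call them Chern-Simons for odd $d$ and Born-Infeld for even $d$, and we keep these names for $\sigma=0$, where only $\alpha_k$ survives.

### B. Actions for the connection alone

By an $r$-jet we mean the values at a point of a field and of its derivatives up to order $r$. A Lagrangian $L$ will be called a *gauge extension of order $r$* of (1) if it has the following three properties.

1. It is a smooth function on an open set $\mathcal U$ of $r$-jets of $A$. This set is preserved by orientation preserving changes of coordinates and by local Lorentz rotations.
2. It changes by a total derivative under infinitesimal diffeomorphisms, Lorentz rotations and translations (3).
3. The set $\mathcal U$ contains jets of some torsion-free fields with $\det e>0$, and on such fields $L\simeq L_{LL}$.

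Write $\delta L\simeq\delta e^a\mathsf E_a+\delta\omega^{ab}\mathsf E_{ab}$. By property 2, $\mathsf E=(\mathsf E_a,\mathsf E_{ab})$ is a gauge covariant $(d-1)$-form. Two consequences will be needed.

First, a standard set of coordinates on the space of jets [12] consists of the symmetrized derivatives $\partial_{(\lambda_1}\cdots\partial_{\lambda_j}A_{\mu)}$, $j\geq0$, together with

$$
z_0=F_{\mu\nu},\qquad z_j=\nabla_{(\lambda_1}\cdots\nabla_{\lambda_j}F_{\mu)\nu}\quad(j\ge1),
$$

where $\nabla_\lambda=\partial_\lambda+[A_\lambda,\cdot\,]$. Gauge transformations whose parameter vanishes at a point shift the symmetrized derivatives there arbitrarily, and leave $z_j$ and $\mathsf E$ unchanged. Hence, near any given jet,

$$
\mathsf E=\mathsf E(z_0,z_1,\dots).
\tag{7}
$$

Second, $\delta\mathring\omega$ is fixed by $D\delta e^a+\delta\mathring\omega^a{}_b\,e^b=0$. Property 3 and an integration by parts then give, for torsion-free fields,

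$$
\mathcal E_a=\mathsf E_a+D_\nu\big(u_a^{\nu\,bc}(e)\,\mathsf E_{bc}\big).
\tag{8}
$$

Here $u(e)$ acts on the form components of $\mathsf E_{bc}$. It is algebraic in $e$ and homogeneous of degree $-1$.

## III. Lanczos-Lovelock theory without Poincaré coordinates

We begin with a case in which $\xi^a$ can be integrated out, because it suggests the general construction. We then give the action for arbitrary coefficients and find its equations of motion. Finally we determine the coefficients for which a simpler action exists.

### A. Einstein gravity in four dimensions and its even dimensional analogue

Let $\sigma=0$ and $d=2n$, and put $\Omega=\varepsilon R^n$ and $B_{ab}=\varepsilon_{ab}R^{n-1}$. A linear transformation of the Latin indices multiplies $\Omega$ by its determinant. The infinitesimal form of this fact is $B_{ab}R^{ac}=\delta_b^c\,\Omega/d$.

Where $\Omega\neq0$, define $\chi_b$ by $B_{ab}T^a=\Omega\chi_b/d$. By (4), $\delta\chi_b=\rho_b$. Using $DB_{ab}=0$ we find

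$$
B_{ab}e^aD\xi^b\simeq\frac{\Omega}{d}\,\chi_a\xi^a,\qquad B_{ab}D\xi^aD\xi^b\simeq\frac\Omega d\,\xi_a\xi^a .
$$

Therefore the $p=n-1$ term of the action of ref. [5] splits as

$$
B_{ab}V^aV^b\simeq L_0+\frac\Omega d\,(\xi+\chi)^2,\qquad
L_0=B_{ab}e^ae^b-\frac\Omega d\,\chi_a\chi^a .
\tag{9}
$$

Since $\delta\xi^a=-\rho^a$, both $V^a$ and $\xi^a+\chi^a$ are translation invariant. Hence $L_0$, which depends only on $A$, is invariant up to a total derivative. The last term in the splitting only imposes $\xi=-\chi$, so the two actions have the same solutions where $\Omega\ne0$.

For $d=4$, $L_0$ thus describes the Ricci-flat metrics with nonvanishing Kretschmann scalar. For $p<n-1$ the derivatives of $\xi$ cannot be removed in this way. The formula $\xi=-\chi$, however, makes no reference to the action.

### B. A vielbein built from the connection

#### 1. A curvature invariant

Define a polynomial $I(\bar R)$ by

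$$
I\,d^dx=\varepsilon\bar R^{d/2}\quad(d\text{ even}),\qquad
I=H_a^\mu H_b^\nu\bar R^{ab}_{\mu\nu}\quad(d\text{ odd}),
\tag{10}
$$

where $H_a^\mu$ is the vector density dual to the $(d-1)$-form $\varepsilon_a\bar R^k$. No inverse vielbein enters (10). Let $m=1$ for even $d$ and $m=2$ for odd $d$. Then $I$ is a scalar density of weight $m$, and a linear transformation of the Latin indices multiplies it by the $m$th power of the determinant.

Where $I\neq0$, define the tensor $K^{\mu\nu}_{ab}(\bar R)$, antisymmetric in both pairs, by

$$
\delta I=\frac m2\,I\,K_{ab}^{\mu\nu}\,\delta\bar R^{ab}_{\mu\nu}.
\tag{11}
$$

For $\delta\bar R^{ab}=s^a{}_c\bar R^{cb}+s^b{}_c\bar R^{ac}$ one has $\delta I=m\,s^a{}_a\,I$. Since the matrix $s$ is arbitrary,

$$
K_{ab}^{\mu\nu}\bar R^{ac}_{\mu\nu}=\delta_b^c .
\tag{12}
$$

We set

$$
\chi_b=(KT)_b=K_{ab}^{\mu\nu}T^a_{\mu\nu},
\tag{13}
$$

which agrees with the definition in subsection A. By (4) and (12), a translation gives $\delta\chi=N\rho$, where the matrix $N$ is algebraic in $F$. It equals the identity if $\sigma=0$ or $T=0$.

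#### 2. The Poincaré group

For $\sigma=0$ a finite translation sends $\chi$ to $\chi+\rho$. On the set $I\ne0$ the fields

$$
V^a=e^a-D\chi^a,\qquad\hat\omega^{ab}=\omega^{ab},\qquad\mathcal T^a=DV^a=T^a-R^{ab}\chi_b
\tag{14}
$$

are therefore translation invariant. Under Lorentz rotations they transform as a vielbein, a spin connection and a torsion. By (12), $K\mathcal T=0$.

#### 3. The (anti-)de Sitter groups

For $\sigma\ne0$ use indices $A=(a,\bullet)$, with $\eta_{\bullet\bullet}=-\operatorname{sgn}\sigma$, $F^{ab}=\bar R^{ab}$ and $F^{a\bullet}=|\sigma|^{1/2}T^a$. In (10) replace $\bar R$ by $F$, and each $\varepsilon_{a_1\cdots a_d}$ by $\varepsilon_{A_1\cdots A_dB}\,y^B$. This gives a $G$-invariant polynomial

$$
I(F,y)=X_Ay^A\quad(d\text{ even}),\qquad I(F,y)=X_{AB}y^Ay^B\quad(d\text{ odd}),
\tag{15}
$$

with $X_{AB}$ symmetric. At $y_0^A=\delta^A_\bullet$ it equals $I(\bar R)$. When $T=0$ it equals $I(\bar R)(y^\bullet)^m$.

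For even $d$ consider the line spanned by $X^A$. For odd $d$ require $X^A{}_B$ to have a simple eigenvalue larger in modulus than all the others, and consider its eigenline. Let $\mathcal O$ be the set of $F$ for which this line exists and contains a vector $y(F)$ with $y^2=y_0^2$.

The set $\mathcal O$ is open and is invariant under $G$ and under changes of coordinates. It contains every $F$ with $T=0$ and $I\neq0$, and there $y(F)=\pm y_0$. On $\mathcal O$ the pair $\pm y(F)$ is smooth and $G$-covariant. It consists of stationary points of (15) on the quadric $y^2=y_0^2$, with a nonzero stationary value.

Let $(V,\hat\omega)$ be the connection $A$ in a gauge where $y(F)=\pm y_0$, and let $\mathcal T$ be its torsion. This fixes $(V,\hat\omega)$ up to a local $O(d-1,1)$ rotation. By (4) and (11), a translation changes $I(\bar R)$ by $m\sigma I\chi_b\rho^b$. Stationarity thus gives $K\mathcal T=0$ again.

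For all three groups we have obtained a gauge transform $\hat A=(V,\hat\omega)$ of $A$ with the following properties:

- The transformation is an algebraic function of $F$, and can be taken to be the identity when $T=0$.
- A gauge transformation of $A$ changes $\hat A$ only by an $O(d-1,1)$ rotation. The metric $g_{\mu\nu}=\eta_{ab}V^a_\mu V^b_\nu$ is therefore $G$-invariant.
- $\chi(\hat A)=0$.

### C. The invariant action for arbitrary coefficients

#### 1. Invariance of the action

For invertible $e$ write $\omega=\mathring\omega(e)+\kappa$. The contorsion $\kappa$ is determined algebraically by $T^a=\kappa^a{}_be^b$. Let $\langle T,T'\rangle=T^a_{\mu\nu}T_a'^{\,\mu\nu}$, and let $K^\dagger$ be the adjoint of the map (13) with respect to this product and $\eta_{ab}$. Fix a constant $\zeta\ne0$ and define

$$
\mathcal L(e,\omega)=L_{LL}-\frac12\,\kappa^{ab}C_{abc}T^c+\frac\zeta2\,\langle T,T\rangle\,\mathrm{vol}.
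\tag{16}
$$

The $d$-forms in (16) are integrated with the orientation defined by the vielbein, so that the result is invariant under all of $O(d-1,1)$. Our action is

$$
\boxed{\;S[A]=\int\mathcal L(V,\hat\omega)\;}
\tag{17}
$$

Its domain is the open set on which $\hat A$ is defined and the matrices $V$, $N(\hat A)$ and $KK^\dagger(\hat A)$ are invertible. We call a metric *generic* if its torsion-free connection satisfies

$$
I\neq0,\qquad\det KK^\dagger\neq0 .
\tag{18}
$$

These are pointwise algebraic conditions on the Riemann tensor.

**Theorem 1.** *For every $d\geq4$, every $\sigma$ and all coefficients $\alpha_p$:*

*(a) The Lagrangian of (17) is a gauge extension of order two, and is strictly invariant under $G$.*

*(b) The fields in its domain with $\mathcal T\equiv0$ are the gauge transforms of the torsion-free connections of generic metrics. Such a field is a solution if and only if $g$ satisfies the LL equations.*

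*(c) If $\mathcal T$ and its first derivatives vanish at one point of a solution, then $\mathcal T\equiv0$.*

To prove (a), note that (16) is an algebraic function of $(e,\bar R,T)$. The curvature of $\hat A$ is algebraic in $F$, and $V$ contains one derivative of $F$. The order is therefore two. Invariance follows from the second property of $\hat A$, and general covariance holds by construction. For $T\equiv0$ we have $\hat A=A$ and $\mathcal L=L_{LL}$. This proves (a) and the first sentence of (b).

#### 2. Equations of motion

By gauge invariance it suffices to vary (17) about a field with $A=\hat A$. For such a field $e=V$, $T=\mathcal T$ and $KT=0$. Under an arbitrary variation, $\delta\hat A$ equals $\delta A$ plus a translation with some parameter $\rho$, up to a Lorentz rotation. Since $\chi(\hat A)$ remains zero, $\rho=-N^{-1}\delta\chi$. Define $Z$ by $\delta_\rho\mathcal L\simeq Z^a\rho_a\,\mathrm{vol}$. Then

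$$
\delta S=\int\big(\delta\mathcal L+\lambda^a\,\delta\chi_a\,\mathrm{vol}\big),\qquad\lambda=-ZN^{-1}.
\tag{19}
$$

Every term of $Z$, and hence of $\lambda$, contains an undifferentiated factor $T$. Indeed, by (2),

$$
\delta_\rho L_{LL}\simeq-\rho^aD\mathcal E_a+\delta_\rho\omega^{ab}C_{abc}T^c,
$$

and $D\mathcal E_a$ is linear in $T$ because $DR^{ab}=0$. The rest of (16) is a function $Q(e,\bar R,T)$ which is quadratic in $T$. The variations (4) leave at least one factor $T$ in it. The variation $\delta e=D\rho$ gives, after an integration by parts, one derivative of an expression quadratic in $T$, and this too leaves an undifferentiated factor.

Next we separate the metric part of (16). Put $R_\tau=R(\mathring\omega+\tau\kappa)$. The torsion of $\mathring\omega+\tau\kappa$ is $\tau T$. Integrating (2) from $\tau=0$ to $\tau=1$ gives

$$
\mathcal L\simeq L_{LL}(e,\mathring\omega)+\frac\zeta2\langle T,T\rangle\,\mathrm{vol}+\kappa^{ab}Y_{abc}T^c,
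\qquad Y=\int_0^1\tau\,\big[C(R_\tau)-C(R_1)\big]d\tau .
\tag{20}
$$

Since $R_\tau=\mathring R+\tau\mathring D\kappa+\tau^2\kappa\kappa$, the form $Y$ vanishes wherever $T=\partial T=0$.

If $T\equiv0$, then $\lambda=0$ and the last two terms of (20) have zero first variation. Thus $\delta S=\delta\int L_{LL}(e,\mathring\omega)$ for every $\delta A$, which proves (b).

To prove (c), vary $\omega$ at fixed $e$. These variations correspond one to one to the variations $\delta T^a=\delta\omega^a{}_be^b$. Call an expression a *remainder* if it has the form $\mathsf MT$, where the matrix $\mathsf M$ is a smooth function of the jets which vanishes wherever $T=\partial T=0$. An expression quadratic in $T$ is a remainder, and so is its first derivative. The coefficient of $\delta T$ in (19) receives four contributions.

- The first term of (20) gives zero.
- The second term of (20) gives $\zeta T$.
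- The third term of (20) gives terms of the types $YT$, $TT$ and $\partial(TT)$, with smooth coefficients. All are remainders.
- The last term of (19) is $\lambda K\delta T+\lambda\,(\partial K/\partial\bar R\cdot D\delta\omega)\,T$. Its first part gives $K^\dagger\lambda$. Its second part gives a remainder after an integration by parts, because $\lambda$ contains a factor $T$.

The equation of motion for $\omega$ is therefore

$$
\zeta T+K^\dagger\lambda+\mathsf MT=0 .
\tag{21}
$$

The projector $\Pi=1-K^\dagger(KK^\dagger)^{-1}K$ annihilates $K^\dagger\lambda$. It leaves $T$ unchanged, since $KT=0$. Applying it to (21) we obtain

$$
\big(1+\zeta^{-1}\Pi\mathsf M\big)\,T=0 .
\tag{22}
$$

Let $\Delta$ be the determinant of the matrix in (22). At a point where $T=\partial T=0$ we have $\Delta=1$. Then $\Delta\ne0$ nearby, and (22) forces $T=0$ on a whole neighbourhood. The set of such points is thus open. It is also closed, and spacetime is connected. This proves (c).

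The same argument gives $\mathcal T\equiv0$ whenever $\Delta\neq0$ at a single point. In particular, if the jet of $\hat A$ at one point lies in a fixed compact subset of the domain, it is enough that $\mathcal T$ and $\partial\mathcal T$ be sufficiently small there. Thus every solution close to a generic LL solution is again an LL solution, and the higher derivatives in (17) introduce no new modes about these backgrounds.

#### 3. Existence of generic solutions

We now check that (18) leaves something to describe. *Every LL theory has generic solutions, with the possible exception of the Chern-Simons theory of $G$ itself.* That theory is already invariant and needs no modification.

Suppose that $\bar R^{ab}=c_{ab}\,e^ae^b$ (no sum) in an orthonormal frame, and that $I\neq0$. This curvature is invariant under the reflection of each axis, and so is $K$. Hence $K_{ab}^{cd}=0$ unless $\{a,b\}=\{c,d\}$, and

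$$
(KK^\dagger)_{bc}=2\eta_{bc}\sum_a\big(K_{ab}^{ab}\big)^2\qquad(\text{no sum on }b).
$$

By (12) each of these sums is positive. For such a diagonal curvature, (18) therefore reduces to $I\neq0$. In particular, every space of constant curvature with $\bar R\neq0$ is generic.

The LL equations have the static solutions [13]

$$
ds^2=-f\,dt^2+\frac{dr^2}f+r^2d\Sigma_{d-2}^2,\qquad f=1+\sigma r^2-w(r),\qquad
\sum_p\beta_p\Big(\frac w{r^2}\Big)^p=\frac M{r^{d-1}},
\tag{23}
$$

where $d\Sigma^2_{d-2}$ is the unit sphere. Their curvature is diagonal, with $c_{01}=w''/2$, $c_{0i}=c_{1i}=w'/2r$ and $c_{ij}=w/r^2$.

For even $d$, $I$ is proportional to the sum, over all pairings of the $d$ indices, of the products of the $c_{ab}$. For odd $d$ the matrix $H$ is diagonal, its entry $H_a$ is the same sum with the index $a$ omitted, and $I\propto\sum_{a\ne b}c_{ab}H_aH_b$. With $v=w^{[d/2]}$, the entries $H_0=H_1$ and $H_i$ are $(d-2)v'$ and $rv''$ times a common factor. Up to a nonzero constant and a power of $r$, the frame value of $I$ is then

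$$
v''\quad(d\text{ even}),\qquad (d-2)\,(w'v'^2)'+(d-3)\,w\,v''^2\quad(d\text{ odd}).
\tag{24}
$$

Let $q\ge1$ be the largest $p$ with $\beta_p\ne0$, and take $M/\beta_q>0$. Near $r=0$ equation (23) has a positive branch $w$ given by a convergent Puiseux series, which may be differentiated term by term.

If $2q<d-1$, then $w\sim w_0r^{-\nu}$ with $\nu=(d-1)/q-2>0$. Every term in (24) is then positive for small $r$.

If $2q=d-1$, then $w$ is analytic in $r^2$ with $w(0)>0$, and it is constant only in the Chern-Simons case. Otherwise $w=w_0+w_1r^j+\cdots$ with $w_1\neq0$ and $j\geq2$. The term $wv''^2\sim r^{2j-4}$ then dominates $(w'v'^2)'\sim r^{3j-4}$.

In both cases $I\neq0$ for small $r$. By analyticity the branch is generic except at isolated radii. For $\sigma=0$ the Schwarzschild-Tangherlini metric has $w\propto r^{3-d}$ and is generic everywhere.

### D. The coefficients which allow a simpler action

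**Theorem 2.** *(a) A gauge extension of order one exists if and only if the coefficients are given by (6).*

*(b) A gauge extension of some finite order, whose domain contains a flat connection with $\det e>0$, exists if and only if $d$ is odd and the coefficients are given by (6).*

We first give the Lagrangians, and then prove that no other coefficients are possible.

#### 1. Odd dimensions

With the coefficients (6), the Lagrangian (1) is a Chern-Simons form for $G$ [2,3]. It is polynomial and of order one. This gives the existence statements of (a) and (b) for odd $d$.

#### 2. Even dimensions

For $\sigma=0$ the Lagrangian $L_0$ of (9) has order one, and reduces to $\varepsilon R^{k}e^2$ when $T=0$.

For $\sigma\ne0$ take $L=\operatorname{sgn}(I)\,|X_AX^A|^{1/2}d^dx$ on the part of $\mathcal O$ where $I\neq0$. This is the direct generalization of West's action [8]. The sign is locally constant and $X_AX^A$ is $G$-invariant. For $T=0$ one has $L=\varepsilon\bar R^{d/2}$, which has the coefficients (6) up to the Euler term.

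#### 3. A family of test fields

For the converse we rescale the vielbein at a point while keeping $F$ fixed there. Let $W_{abcd}$ be a constant tensor with the symmetries of the Riemann tensor, and put $W^{ab}=\frac12W^{ab}{}_{cd}\,dx^cdx^d$. Near $x=0$, and for a parameter $t$ near $1$, define

$$
\theta^a=\frac{dx^a}{1-sx^2/4}+\frac16W^a{}_{bcd}\,x^bx^cdx^d,\qquad
A_t=\big(t\,\theta,\ \mathring\omega(\theta)\big),\qquad s=\sigma t^2 .
\tag{25}
$$

The field $A_t$ is torsion-free, and $\bar R^{ab}=R^{ab}(\theta)+s\,\theta^a\theta^b$. For $W=0$ the frame $\theta$ has constant curvature $-s$, so that $\bar R\equiv0$. The components of $\theta$ are even in $x$. At the origin we therefore have

$$
e=t\,dx,\qquad\partial e=0,\qquad\omega=0,\qquad\bar R=W,\qquad\partial\bar R=0 .
\tag{26}
$$

The Taylor coefficients of $\omega$ and $\bar R$ are polynomials in $(s,W)$. The components of $\theta$ are unchanged by $(s,W,x)\to(\tau^2s,\tau^2W,x/\tau)$. Hence $\partial\omega(0)$ is linear in $(s,W)$, and $\partial\partial\bar R(0)$ is quadratic. The latter has no $s^2$ term, since it vanishes for $W=0$.

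For a torsion-free field, $\nabla_\lambda F=(D_\lambda\bar R^{ab},\,-\bar R^{ab}e_{b\lambda})$. It follows that at the origin, for fixed $W$,

$$
F\text{ is independent of }t,\quad\partial F=0,\quad\nabla F\text{ is linear in }t,\quad\partial\nabla F\text{ is affine in }t^2 .
\tag{27}
$$

On the other hand, (5) and (26) give

$$
\mathcal E_a(0)=\sum_{p=0}^k\beta_p\,t^{d-2p-1}\,\varepsilon_aW^p(dx)^{d-2p-1}.
\tag{28}
$$

Each $\varepsilon_aW^p(dx)^{d-2p-1}$ is a nonzero polynomial in $W$, as the choice $W^{ab}=dx^adx^b$ shows. Every nonempty open set of tensors $W$ thus contains one for which none of them vanishes. We always choose such a $W$.

#### 4. Lagrangians of order one

Let $L$ be a gauge extension of order one. Its domain contains the 1-jet of some torsion-free field. In normal coordinates and a suitable Lorentz gauge this is the 1-jet of $A_1$ at the origin, with $W$ equal to the frame components of $\bar R$. Since the domain is open, we may perturb $W$ and let $t$ range over an interval about $1$.

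The variational derivatives of a first order Lagrangian are affine in the second derivatives of the fields. Equation (7) therefore takes the form

$$
\mathsf E=a(F)+b(F)\cdot\nabla F .
$$

By (27), $\mathsf E(0)$ is affine in $t$, and $\partial\mathsf E(0)=b(F)\cdot\partial\nabla F$ is affine in $t^2$. By (26), $u(e)$ is proportional to $1/t$ at the origin, and its derivative and $\omega$ vanish there.

The right side of (8) thus contains only the powers $t^{-1}$, $t^0$ and $t^1$. Comparison with (28) gives $\beta_p=0$ whenever $d-2p-1\geq2$, that is, for all $p<k$. This is (6), and (a) is proved.

#### 5. Lagrangians smooth at the flat connection

Now let $L$ have any finite order, and let its domain contain a flat connection with $\det e>0$. Up to a change of coordinates and a Lorentz rotation, this connection is locally $A_1$ with $W=0$. The function (7) is then smooth near $z=0$.

We use a scaling argument of the kind employed in ref. [14]. Covariance under dilatations of the coordinates gives

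$$
\mathsf E(\tau^2z_0,\tau^3z_1,\dots)=\tau^{d-1}\mathsf E(z_0,z_1,\dots),\qquad0<\tau\le1 .
$$

Differentiating $d-1$ times at $\tau=0$ shows that $\mathsf E$ is a polynomial, each term of which carries exactly $d-1$ lower spacetime indices.

By covariance under $\mathfrak{gl}(d)$ these indices must be totally antisymmetrized, because the $(d-1)$-forms occur only once among the covariant tensors of rank $d-1$. Every $z_j$ with $j\geq1$ has a symmetric pair of indices and drops out. Thus $\mathsf E=0$ for even $d$, and $\mathsf E$ is an exterior polynomial of degree $k$ in $F$ for odd $d$.

Apply this to (25) with small $W$. By (27), the right side of (8) is independent of $t$ at the origin. By (28), $\beta_p=0$ unless $d=2p+1$. Since some $\beta_p$ is nonzero, $d$ is odd and (6) holds. This proves (b).

## IV. Comments

We have shown that the Poincaré coordinates used in refs. [5–7] are not needed as independent fields. For every LL theory they can be built from the curvature of the connection. The resulting action (17) is invariant under the ordinary Yang-Mills transformations of $A$, in even as well as in odd dimensions, without any condition on the torsion.

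The coefficients of ref. [2] acquire an exact characterization. They are those for which the connection alone admits a first order Lagrangian, and their length scale must be that of the gauge algebra. In particular, neither West's action nor (9) has a first order counterpart for Einstein gravity in $d\geq5$, so the order of (17) is the lowest possible there.

The singularity of (17) at $F=0$ is unavoidable outside the Chern-Simons case, but it need not affect the vacuum. A space of constant curvature is a regular point unless its curvature equals $-\sigma$. Thus anti-de Sitter space is a regular solution of the Poincaré gauge theory, and Minkowski space is a regular solution of the (anti-)de Sitter gauge theory, whenever they solve the LL equations.

Three limitations remain. First, Theorem 1 does not exclude separate branches of solutions with $\mathcal T\neq0$; it shows that $\Delta$ would vanish identically on them. The action (1) itself has branches with torsion for $d\geq5$ [2]. Second, condition (18) is sufficient, but we do not claim that it defines the largest possible domain. Third, Theorem 2 concerns Lagrangians which reduce to (1) at zero torsion. It says nothing about actions, such as those of ref. [9], which reproduce the metric theory only on shell.
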